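\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\xor}{\oplus}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}

\title{A short proof of key recycling in authentication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wegman and Carter's authentication scheme uses one hash function for
many messages and hides each hash value under a fresh one-time pad.
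Portmann proved that it is composably secure: with $\eps$-almost XOR
universal$_2$ hashing, one can authenticate $n$ messages and then
release the hash key for any other use, with total error $n\eps$.

We prove this theorem in three short steps. If the receiver is made to
accept only what the sender has sent, the real system becomes exactly
the ideal one. It therefore suffices to bound the probability of a
forgery in a system that hides the hash key perfectly. A single use of
universality does this for substitution and impersonation together.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that Alice sends Bob a series of messages over a channel
controlled by Eve, and that Bob wants to detect any tampering. Wegman
and Carter~\cite{WC81} have Alice attach to her $i$th message $x_i$ the
tag $t_i = h_k(x_i) \xor p_i$. The secret key $k$ selects a hash
function and stays the same throughout, while each secret pad $p_i$
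serves for one message. The saving in key is valuable in quantum key
distribution, where authentication consumes part of the key produced.

The pads ensure that the tags say nothing about $k$. Bob's decisions
are another matter: whenever he rejects an altered message, Eve may be
able to rule out some values of $k$. Portmann~\cite{Por14} showed that
the scheme is composably secure despite this leak, and that $k$ may be
used for an arbitrary task once Bob has stopped accepting messages. The
purpose of this note is to give a simpler proof of that result.

\subsection{Related work}

The proof in~\cite{Por14} first treats one message. It compares the
joint distributions of the real and ideal systems point by point, once
for substitution attacks and once for impersonation attacks. For $n$
messages it rewrites both systems as chains of one-round boxes, some of
which choose their pads retroactively, and argues by induction along
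the chain. Later accounts~\cite{Kik20,PR22} refer to this proof, and we
know of no other complete proof of the theorem. Hayden, Leung and
Mayers~\cite[Appendix~E]{HLM16} give an argument for recycling the hash
key, but note that it needs correcting because of the leak described
above. Abidin and Larsson~\cite{AL14} give a direct composable analysis
for imperfect keys, without recycling.

The tools used here are standard. Comparing two systems that agree
until a bad event occurs is the basic step of game-based
proofs~\cite{Mau02,Sho04,BR06}. Unforgeability of Wegman--Carter tags
under many verification attempts is treated by Bellare, Goldreich and
Mityagin~\cite{BGM04} and by Bernstein~\cite{Ber05}. Closest in spirit
are H-coefficient proofs such as that of Cogliati and
Seurin~\cite{CS16}, in which the ideal system rejects all forgeries,
the hash key is disclosed after the last query, and probabilities of
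transcripts are compared. Bounding impersonation by means of a dummy
message is also not new: the appendix of~\cite{Por14} does so for
authentication without recycling.

\subsection{New results}

The theorem and its simulator are Portmann's, and our contribution is
the proof. We change one line of the real system, namely Bob's test,
and observe that the result \emph{is} the ideal system, recycled key
included. All probabilities can then be evaluated where the key does
not leak.

This treats all $n$ messages at once, in every order of events,
including those in which Alice still produces tags after Bob has
released the key. There is no one-round lemma, no induction over
systems, no computation of transcript probabilities, and no separate
estimate for impersonation. The proof relies on no external result.

\subsection{Structure of this paper}

Sections~\ref{sec:tech} and~\ref{sec:ac} recall the two definitions we
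need. Section~\ref{sec:recycling} describes the systems and proves the
theorem. Section~\ref{sec:leak} explains how the proof accounts for the
leak, and recalls why the bound is tight.

\section{Technical preliminaries}
\label{sec:tech}

Messages are taken from a set $\cX$ with at least two
elements,\footnote{This is implicit in~\cite{Por14}. With only one
possible message, Definition~\ref{def:axu} would be vacuous.} tags and
pads from $\cT = \{0,1\}^m$, and hash keys from a finite set $\cK$. We
write $x\|t$ for a message with its tag, and $\bot$ for a rejection.

\begin{deff}[XOR universal$_2$ hashing~\cite{Kra94,Rog99}]
\label{def:axu}
A family $\{h_k : \cX \to \cT\}_{k \in \cK}$ is \emph{$\eps$-almost XOR
universal$_2$} ($\eps$-AXU$_2$) if, for uniform $k$,
\begin{equation}
\label{eq:axu}
\Pr_k\left[h_k(x) \xor h_k(x') = c\right] \leq \eps
\qquad \text{for all } x \neq x' \text{ and all } c \in \cT.
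\end{equation}
\end{deff}

\section{Abstract cryptography}
\label{sec:ac}

As in~\cite{Por14}, security is expressed in the framework of Maurer
and Renner~\cite{MR11}. A \emph{resource} is an interactive system with
one interface each for Alice, Bob and Eve. A \emph{converter} is a
system attached to one of these interfaces, and a protocol $\pi$
consists of a converter for Alice and one for Bob. A
\emph{distinguisher} $\sD$ controls all three interfaces, chooses its
inputs and their order adaptively, and outputs a bit. The distance
between two resources is
\[
d(\sU,\sV) = \sup_{\sD}
\left| \Pr[\sD\sU = 1] - \Pr[\sD\sV = 1] \right|.
\]
Distinguishers are computationally unbounded. Since all inputs and
outputs are classical, a quantum distinguisher can be simulated by a
classical one with private coins, so we only consider the latter.

\begin{deff}[Composable security~\cite{MR11,Por14}]
\label{def:security}
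A protocol $\pi$ \emph{constructs $\sV$ from $\sU$ within $\delta$},
written $\sU \xrightarrow{\pi,\delta} \sV$, if
\begin{enumerate}
\item[(i)] $d(\pi\sU\sharp, \sV\flat) \leq \delta$, where the
  converters $\sharp$ and $\flat$ close Eve's interface and let all
  messages through, and
\item[(ii)] $d(\pi\sU, \sV\sigma) \leq \delta$ for some converter
  $\sigma$ at Eve's interface, called the simulator.
\end{enumerate}
\end{deff}

\section{Key recycling for $n$ messages}
\label{sec:recycling}

\subsection{Real and ideal systems}

The systems are those of~\cite[Section~5]{Por14}. Alice inputs up to
$n$ messages and Eve up to $n$ message-tag pairs. Each of the two
sequences is numbered in order of arrival, and they may be interleaved
arbitrarily. There is also a \emph{timeout}. We let the distinguisher
decide when it occurs, which covers any fixed deadline.

\paragraph{Real system.}
The resource $\sK_n$ gives Alice and Bob independent uniform keys
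$k \in \cK$ and $p_1,\dotsc,p_n \in \cT$. The insecure channel $\sC_n$
passes whatever Alice sends to Eve, and whatever Eve inputs to Bob. In
the protocol $\pi_n$, Alice sends her $i$th message as $x_i\|t_i$, with
\[
t_i = h_k(x_i) \xor p_i.
\]
Call Eve's $i$th pair $x'\|t'$ \emph{valid} if
$t' = h_k(x') \xor p_i$. Bob's $i$th decision is to output $x'$ if this
pair is valid, and $\bot$ if not.

The key is recycled as follows. At the timeout, Bob outputs $\bot$ for
each decision still outstanding and ignores any later pair. He outputs
$k$ right after his $n$th decision, and Alice outputs $k$ at the
timeout. We write $\sR = \pi_n(\sK_n\|\sC_n)$ for the whole system.

\paragraph{Ideal system.}
The authentic channel $\sA_n^+$ shows each message $x_i$ to Eve. For
each $i$ she can only choose whether Bob outputs $x_i$ or $\bot$, and
she may choose $\bot$ before $x_i$ exists. The channel also draws a
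uniform key $k \in \cK$, on which nothing else depends. It handles the
timeout and outputs this key by the same rules as $\sR$.

The simulator $\sigma$ responds to $x_i$ by drawing a fresh uniform
$t_i \in \cT$ and showing Eve $x_i\|t_i$. Call Eve's $i$th pair
\emph{genuine} if the $i$th pair $x_i\|t_i$ has already been shown to
her and the two are equal. The simulator lets $x_i$ through if her pair
is genuine, and chooses $\bot$ if not. We write $\sI = \sA_n^+\sigma$.

\subsection{Security}

\begin{thm}[Portmann~\cite{Por14}]
\label{thm:main}
If $\{h_k\}_{k \in \cK}$ is $\eps$-AXU$_2$, then for every $n \geq 1$,
\[
\sK_n\|\sC_n \xrightarrow{\pi_n,\, n\eps} \sA_n^+ .
\]
\end{thm}

The systems $\sR$ and $\sI$ differ in two rules. The proof places
between them a system $\sM$, which has the keys and tags of $\sR$ and
the test of $\sI$:
\begin{center}
\begin{tabular}{c|c|c}
system & tag $t_i$ & Bob accepts a pair if it is \\ \hline
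$\sR$ & $h_k(x_i) \xor p_i$ & valid \\
$\sM$ & $h_k(x_i) \xor p_i$ & genuine \\
$\sI$ & fresh and uniform & genuine
\end{tabular}
\end{center}
In $\sR$ and $\sM$ every genuine pair is valid. A pair that is valid
but not genuine is a \emph{forgery}.

\begin{proof}
When Eve's interface is closed, both systems deliver every message and
output a uniform key at the same moments, so condition (i) holds with
distance $0$. For condition (ii), fix a distinguisher $\sD$.

\medskip\noindent
\emph{Step 1: $\sM$ is the ideal system.}
In $\sM$ the pad $p_i$ is read only once, to form $t_i$. Hence $t_i$ is
uniform and independent of $k$ and of everything that has happened
before, just as in $\sI$. All other rules of $\sM$ and $\sI$ are the
same. So $\sM$ behaves exactly as $\sI$, with $k$ as the ideal key. In
particular, if a distinguisher always halts before $\sM$ outputs $k$,
then $k$ is independent of all it has seen.

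\medskip\noindent
\emph{Step 2: only a forgery separates $\sR$ from $\sM$.}
Run $\sD$ with $\sR$ and with $\sM$, using the same keys and the same
coins. The two runs are identical until $\sD$ submits a forgery. With
Step~1, this gives
\[
\left| \Pr[\sD\sR = 1] - \Pr[\sD\sI = 1] \right|
\leq \sum_{i=1}^n
\Pr\left[\text{the $i$th pair that $\sD$ submits to $\sM$ is a forgery}\right].
\]

\medskip\noindent
\emph{Step 3: each term is at most $\eps$.}
Run $\sD$ with $\sM$, and halt just before it submits its $i$th pair
$x'\|t'$. (If it finishes or calls the timeout first, halt there; this
run contributes nothing to the term.) If Alice has sent fewer than $i$
messages, have her send some message other than $x'$ until she has sent
$i$. This does not affect the validity of $x'\|t'$.

Suppose that $x'\|t'$ would have been a forgery. Then $x' \neq x_i$:
either we chose $x_i$ so, or Alice had already sent it, and a valid
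pair with her message would have been genuine. Adding
$t_i = h_k(x_i) \xor p_i$ to $t' = h_k(x') \xor p_i$ gives
\[
h_k(x_i) \xor h_k(x') = t_i \xor t'.
\]
We halted before the timeout and before Bob's $n$th decision, so $k$
has not been output. By Step~1, it is uniform and independent of
$(x_i,t_i,x',t')$. By~\eqref{eq:axu}, this equation holds together with
$x' \neq x_i$ with probability at most $\eps$.
\end{proof}

The other two security statements for recycling in~\cite{Por14} are
special cases. Taking $n=1$ gives the theorem on recycling the key for
an arbitrary task after one message~\cite[Section~4]{Por14}.
Restricting to distinguishers that never call the timeout and ignore
the output of $k$ gives the following.

\begin{cor}[Portmann~\cite{Por14}]
If $k$ is discarded after the $n$ messages, the scheme constructs an
$n$-use authentic channel within $n\eps$, without any synchronization
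between Alice and Bob.
\end{cor}

\section{Secret key leakage}
\label{sec:leak}

The proof does not claim that $k$ stays hidden in $\sR$. It stays
hidden in $\sM$, where Bob rejects even a correct forgery, so that his
decisions tell Eve nothing. Step~3 bounds the probability that the
$i$th pair is a forgery in $\sM$ whether or not an earlier one was. It
never conditions on the failure of earlier attempts, and it is this
conditioning that would bias the key.

The attack of~\cite[Section~6]{Por14} shows that the sum in Step~2
loses nothing in general. Let $\eps = 1/|\cT|$ and $n \leq |\cT|$, and
fix messages $x \neq x'$ and distinct $c_1,\dotsc,c_n \in \cT$. Alice
is given $x$ each time, and Eve replaces $x\|t_i$ by
$x'\|(t_i \xor c_i)$. This pair is valid exactly when
$h_k(x) \xor h_k(x') = c_i$. The left-hand side takes each of $|\cT|$
values with probability at most $1/|\cT|$, so it is uniform. The $n$
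events are disjoint, and so the real Bob outputs $x'$ at some point
with probability $n\eps$. The ideal Bob never does, whatever the
simulator. For these families the error in Theorem~\ref{thm:main} is
therefore optimal.

\end{document}
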